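\documentclass[a4paper]{amsart}
\usepackage{amssymb,booktabs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bfF}{\mathbf{F}}
\newcommand{\call}{\mathcal{L}}
\newcommand{\rmU}{\mathrm{U}}
\newcommand{\rmO}{\mathrm{O}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\sgn}{\mathrm{sgn}}

\title[A Short Proof of the Preservation Principle]
{A Short Proof of the Generalized Preservation Principle
in Finite Theta Correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pan showed that the sum of the two first occurrence indices of an irreducible
character of a finite classical group can be read from a Lusztig symbol.
We give a short proof that treats unitary, orthogonal and symplectic groups
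together and needs no description of the Howe correspondence.
One inequality comes from counting the roots of a polynomial,
and the other from a cancellation in a sum over Lagrangian subspaces.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{}
Let $q$ be odd, and let $V$ be a non-degenerate hermitian space over $\bfF_{q^2}$,
or a non-degenerate quadratic or symplectic space over $\bfF_q$.
Write $G=G(V)$ for its isometry group.
If $(G,G(V'))$ is a dual pair, an irreducible character $\rho$ of $G$ is said to
\emph{occur} for $V'$ when it is a constituent of the restriction to $G$ of the
Weil character of the pair (normalized as in Subsection~\ref{s:weil}).
We let $V'$ vary in one of four ways:
\begin{enumerate}
\item[(I)] $G=\rmU(V)$, and $V'^+$, $V'^-$ run through the hermitian spaces
of even and of odd dimension;

\item[(II)] $G=\rmO(V)$, and $V'$ runs through the symplectic spaces;

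\item[(III)] $G=\Sp(V)$, and $V'^+$, $V'^-$ run through the split and the
non-split quadratic spaces of even dimension;

\item[(IV)] $G=\Sp(V)$, and $V'$ runs through one Witt series of quadratic
spaces of odd dimension.
\end{enumerate}
The least dimension of $V'^\pm$ (resp.~$V'$) for which $\rho$ occurs is denoted by
$n_0'^\pm(\rho)$ (resp.~$n_0'(\rho)$).
We write $\sgn$ for the determinant character of $\rmO(V)$.
For a character $\rho$ of $\Sp(V)$, we write $\rho^c$ for its conjugate by a
similitude with non-square multiplier.

\subsection{}\label{s:delta}
For cuspidal $\rho$, the \emph{preservation principle} of \cite{pan02} says that
the sum of two related first occurrence indices depends only on $\dim(V)$.
For general $\rho$ there is a correction term, defined as follows.

A \emph{symbol} $\Lambda$ is a pair of finite sets of non-negative integers.
A set $\{a_1>\cdots>a_r\}$ determines the partition with parts $a_i-(r-i)$,
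so $\Lambda$ determines a bi-partition $(\mu,\nu)$.
Let
\[
\delta(\Lambda)=\mu_1+\nu_1
\]
be the sum of the two largest parts $\mu_1$ of $\mu$ and $\nu_1$ of $\nu$,
an empty partition contributing $0$.
Put $\xi=-1$ for type (IV) and $\xi=1$ otherwise.
The Lusztig correspondence attaches to $\rho$ a semisimple element $s$ of the dual
group and a unipotent character of its centralizer.
The factor of this character that belongs to the $\xi$-eigenspace of $s$ has a
symbol $\Lambda$ (see Subsection~\ref{s:lusztig}), and one sets
$\delta(\rho)=\delta(\Lambda)$.
The following is the main theorem of \cite{pan22}.

\begin{thm}[Pan]\label{t:main}
Every irreducible character $\rho$ of $G(V)$ satisfies:
\begin{enumerate}
\item[(i)] $n_0'^+(\rho)+n_0'^-(\rho)=2\dim(V)-2\delta(\rho)+1$ for type {\rm(I)};

\item[(ii)] $n_0'(\rho)+n_0'(\rho\cdot\sgn)=2\dim(V)-2\delta(\rho)$ for type {\rm(II)};

\item[(iii)] $n_0'^+(\rho)+n_0'^-(\rho)=2\dim(V)-2\delta(\rho)+2$ for type {\rm(III)};

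\item[(iv)] $n_0'(\rho)+n_0'(\rho^c)=2\dim(V)-2\delta(\rho)+2$ for type {\rm(IV)}.
\end{enumerate}
\end{thm}

\subsection{}
We know of two earlier proofs.
Pan reads the first occurrences from the explicit correspondence of unipotent
characters \cite{amr,pan-unip}, and passes to other characters by the
compatibility of the Howe and Lusztig correspondences \cite{amr,pan-lus}.
Ma, Qiu and Zou \cite{mqz} express the correction term by an integer $c(\rho)$
defined through Harish-Chandra restriction (see Subsection~\ref{s:iso}).
They first treat the case $c(\rho)=0$.
For the general case they construct a bimodule over generic Hecke algebras and
decompose it by deformation.
See \cite{aubert} for a survey.
Both proofs thus determine the theta lifts of $\rho$ in order to decide when these
lifts are nonzero.

In this article no theta lift is computed, and no result of these works on the
Howe correspondence is used.
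Let $m^+(\rho)$ and $m^-(\rho)$ be the Witt indices of the two spaces at which the
first occurrences in Theorem~\ref{t:main} take place.
We prove directly that
\begin{equation}\label{e:main}
m^+(\rho)+m^-(\rho)+c(\rho)=\dim(V).
\end{equation}
This is the form of the principle found in \cite{mqz}.\footnote{In terms of
dimensions the correction is $2c(\rho)$. The arXiv version of \cite{mqz} prints
$c(\rho)$; the trivial character of $\Sp_2(q)$ shows that $2c(\rho)$ is meant.}
Each space for which $\rho$ fails to occur gives a root of one polynomial of degree
$\dim(V)-c(\rho)$, which proves ``$\leq$''.
For ``$\geq$'' we write the convolution of two Weil characters as part of a sum
over the Lagrangian subspaces of $V\oplus V$, and observe that the full sum cancels.
These two arguments use only linear algebra and standard formulas for the Weil
representation.
Lusztig's theory, in which $\delta(\rho)$ is defined, enters afterwards to show
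that $c(\rho)=\delta(\rho)$.

Several ingredients have earlier sources.
The root count refines Burnside's argument on tensor powers of a character,
which is applied to Weil characters in \cite[\S3]{glt}.
Doubling the space is the method of Kudla--Rallis \cite{kr} and Sun--Zhu \cite{sz}
over local fields, and our cancellation plays the part of their non-occurrence of
the trivial representation.
The function in Lemma~\ref{l:harm}(i) is a well-known eigenfunction of the dual
polar graph (cf.~\cite[\S9.4]{bcn}).
The elements $gp_X$ of Subsection~\ref{s:weil} act as a finite analogue of Howe's
oscillator semigroup \cite{howe}.

\subsection{}
Section 2 fixes notation and states the facts that we quote.
Section 3 proves (\ref{e:main}).
Section 4 identifies $c(\rho)$ with $\delta(\rho)$, first for unipotent characters
and then in general, and concludes the proof of Theorem~\ref{t:main}.

\section{Preliminaries}

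\subsection{Isotropic subspaces}\label{s:iso}
Let $E$ be the field of scalars of $V$, and put $Q=|E|$ and $n=\dim_E(V)$.
Put $\kappa=1$ for type (II) and $\kappa=q$ otherwise.
A hyperbolic plane of the same kind as $V$ has exactly $\kappa+1$ isotropic lines.
For subspaces, ``isotropic'' always means totally isotropic.

For an isotropic subspace $X\subset V$ and $g\in G$, define
\begin{align*}
d_X(g) &=\dim\{\,u\in X^\perp\mid gu-u\in X\,\},\\
H_X &=\{\,h\in G\mid (h-1)X^\perp\subset X\,\},\\
N_X &=\{\,t\in G\mid (t-1)V\subset X\,\}.
\end{align*}
We write $d(g)=d_0(g)=\dim\ker(g-1)$.
Clearly $d_X(g)\leq n-\dim(X)$, with equality exactly when $g\in H_X$.
The group $H_X$ is the semidirect product of $\GL(X)$ with the unipotent radical of
the stabilizer of $X$, and $N_X$ is a normal subgroup of $H_X$.
If $X=Ew$ is a line, then $N_X$ consists of the maps
\begin{equation}\label{e:transv}
v\mapsto v+\lambda\langle v,w\rangle w,
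\end{equation}
where $\lambda+\lambda^q=0$, $\lambda=0$ or $\lambda\in\bfF_q$ according as $V$ is
hermitian, quadratic or symplectic.
Hence $|N_{Ew}|=\kappa$.

Let $\chi$ be the quadratic character of $E^\times$ for type (IV) and the trivial
character otherwise.
Put $\chi_X(h)=\chi(\det(h|_X))$ for $h\in H_X$.
Following \cite{mqz}, we define
\[
c(\rho)=\max\{\,\dim(X)\mid \chi_X\text{ occurs in }\rho|_{H_X}\,\}.
\]
The subspace $X=0$ always qualifies.

\subsection{Weil characters of related Witt series}\label{s:weil}
A representation and its character are denoted by the same letter,
and characters are extended linearly to the group algebra.
By a \emph{coefficient} of a representation $\pi$ we mean a linear combination of
its matrix entries.
Recall three facts.
A product of coefficients of $\pi$ and $\pi'$ is a coefficient of $\pi\otimes\pi'$.
The coefficients of $\pi$ are orthogonal to every irreducible character not
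occurring in $\pi$.
They are spanned by the translates $g\mapsto\pi(y^{-1}g)$, $y\in G$, of the
character.

For type (I) we use G\'erardin's Weil representation of the unitary group
\cite[Theorem 3.3]{ger}.
For type (II) we let $\rmO(V)$ act on the Schr\"odinger model by permutations.
These are the normalizations of \cite{mqz}.
They are implicit in \cite{pan22}, where unipotent characters are preserved and
occurrence persists along a Witt series.

The restriction of the Weil character to $G$ is multiplicative for orthogonal sums
in $V'$, and a hyperbolic plane contributes the permutation character
$\tau(g)=Q^{d(g)}$ of $G$ on $V$.
So the two series of characters that concern us are
\[
\omega^+_m=\alpha\tau^m,\qquad\omega^-_m=\beta\tau^m\qquad(m\geq0),
\]
with $\alpha$ and $\beta$ as in the following table.
\[
\begin{array}{ccccc}
\toprule
\text{type} & \alpha & \beta & \dim(V')\text{ for }\omega^+_m
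& \dim(V')\text{ for }\omega^-_m\\
\midrule
\text{(I)} & 1 & \zeta & 2m & 2m+1\\
\text{(II)} & 1 & \sgn & 2m & 2m\\
\text{(III)} & 1 & \overline{\omega}\,\omega^c & 2m & 2m+2\\
\text{(IV)} & \omega & \omega^c & 2m+1 & 2m+1\\
\bottomrule
\end{array}
\]
Here $\zeta$ is the Weil character of $\rmU(V)$, and $\omega,\omega^c$ are the two
Weil characters of $\Sp(V)$.
If $\omega$ belongs to the additive character $\psi$,
then $\omega^c$ belongs to $x\mapsto\psi(\gamma x)$ with $\gamma$ a non-square.
For type (II) (resp.~(IV)), $\rho$ occurs in $\omega^-_m$ if and only if
$\rho\cdot\sgn$ (resp.~$\rho^c$) occurs in $\omega^+_m$.
Thus $m^\pm(\rho)$ is the least $m$ such that $\rho$ occurs in $\omega^\pm_m$.

For all four types we have
\begin{equation}\label{e:char}
\overline{\alpha(g)}\,\beta(g)=(-1)^n(-\kappa)^{d(g)}.
\end{equation}
For type (I) this is \cite[Corollary 4.9.2]{ger}.
For type (II) it is the classical formula $\det(g)=(-1)^{\operatorname{rank}(g-1)}$.
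For types (III) and (IV) it says that $\overline{\omega}\,\omega^c$ is the
restriction of the Weil character of $\rmU(V\otimes\bfF_{q^2})$;
see \cite[\S3]{glt}.

For an isotropic subspace $X$, put
\[
p_X=\frac{1}{|N_X|}\sum_{t\in N_X}t,\qquad
\alpha_X(g)=\alpha(gp_X),\qquad\beta_X(g)=\beta(gp_X).
\]
Then $\alpha_X$ is a coefficient of $\alpha$, and $\beta_X$ is a coefficient of
$\beta$.
Let $q_0=q$ for type (IV) and $q_0=1$ otherwise.

\begin{lem}\label{l:weil}
Let $X$ be isotropic of dimension $k$, and let $g,g'\in G$, $h\in H_X$. Then
\begin{enumerate}
\item[(i)] $\alpha_X(hg)=\chi_X(h)\alpha_X(g)$;

\item[(ii)] $|N_X|^{-1}\sum_{t\in N_X}\overline{\alpha(gt)}\,\beta(g't)
=\overline{\alpha_X(g)}\,\beta_X(g')$;

\item[(iii)] $|\alpha_X(g)|^2=q_0^{\,d_X(g)-k}$.
\end{enumerate}
\end{lem}
\begin{proof}
For types (I)--(III) we have $\alpha=1$, and there is nothing to prove.
For type (IV), choose a maximal isotropic subspace $Y\supset X$ and use the
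Schr\"odinger model of $\alpha$ (cf.~\cite[\S2]{ger}).
It consists of the functions $f$ on $V$ with
$f(v+y)=\psi(\frac12\langle v,y\rangle)f(v)$ for $y\in Y$.
An element $h$ stabilizing $Y$, and the Heisenberg operator $W(u)$ for $u\in V$,
act by
\[
(hf)(v)=\chi(\det(h|_Y))f(h^{-1}v),\qquad
(W(u)f)(v)=\psi(\tfrac12\langle v,u\rangle)f(v+u).
\]
The $W(u)$ form a basis of $\operatorname{End}(\alpha)$, and they satisfy
$gW(u)g^{-1}=W(gu)$ and $W(u)W(u')=\psi(\frac12\langle u,u'\rangle)W(u+u')$.

For $w\in X$, the map (\ref{e:transv}) acts as multiplication by
$\psi(-\frac12\lambda\langle v,w\rangle^2)$.
So a function fixed by $N_X$ is supported in $X^\perp$.
An element $h\in H_X$ stabilizes $Y$, acts trivially on $Y/X$, and moves each
$v\in X^\perp$ by a vector of $X$.
It therefore acts by $\chi_X(h)$ on the functions supported in $X^\perp$;
in particular $N_X$ fixes them.
Hence $p_X$ acts as the operator $P$ of multiplication by the indicator function of
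$X^\perp$, and $Ph=hP=\chi_X(h)P$.
This gives (i).

On $\overline{\alpha}\otimes\beta$ the map (\ref{e:transv}) acts as multiplication by
\[
\psi\bigl(\tfrac12\lambda(\langle v,w\rangle^2-\gamma\langle v',w\rangle^2)\bigr).
\]
Since $\gamma$ is a non-square, a function fixed by $N_X$ is supported in
$X^\perp\times X^\perp$.
So $p_X$ acts on $\overline{\alpha}\otimes\beta$ as $p_X\otimes p_X$.
Composing with $g\otimes g'$ and taking traces gives (ii).

Finally, $P=q^{-k}\sum_{x\in X}W(x)$.
Hence $PW(u)P$ equals $q^{-k}\sum_{x\in X}W(u+x)$ for $u\in X^\perp$ and is zero
otherwise.
Now $|\alpha_X(g)|^2$ is the trace of $B\mapsto gPBPg^{-1}$ on
$\operatorname{End}(\alpha)$.
In the basis $\{W(u)\}$ this trace is
\[
q^{-k}\,\bigl|\{\,(u,x)\in X^\perp\times X\mid g(u+x)=u\,\}\bigr|=q^{d_X(g)-k}.
\qedhere
\]
\end{proof}

\subsection{Lusztig parametrization}\label{s:lusztig}
This subsection is needed only in Section 4.
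Tori are rational maximal tori, and $R^K_{T,\theta}$ is the Deligne--Lusztig
character of the group $K$ of rational points of a connected reductive group.
We use the following standard facts (\cite{dl}, \cite[Chapters 11--13]{dm}).
A nonzero character of $K$ has nonzero inner product with some $R^K_{T,\theta}$,
and if its constituents are unipotent then necessarily $\theta=1$.
Harish-Chandra induction from a Levi subgroup $M$ takes $R^M_{T,\theta}$ to
$R^K_{T,\theta}$.
A character $\theta=\chi\circ\det$ of $\GL_k(E)$ satisfies
\begin{equation}\label{e:gl}
\theta=\frac1{k!}\sum_{w\in S_k}R^{\GL_k(E)}_{T_w,\theta},
\end{equation}
where $T_w$ is the torus of type $w$.

Let $G^0=\SO(V)$ for type (II) and $G^0=G$ otherwise.
For $G=\rmU_r$, $\Sp_{2r}$, $\rmO_{2r+1}$, $\rmO^\pm_{2r}$, let
$G^*=\rmU_r$, $\SO_{2r+1}$, $\Sp_{2r}$, $\rmO^\pm_{2r}$ respectively,
with natural module $V^*$.
By duality the Deligne--Lusztig characters of $G^0$ are written $R_{T^*,s}$ with
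$s\in T^*\subset G^*$.
The number $\langle\rho|_{G^0},R_{T^*,s}\rangle$ is invariant under
$G^*$-conjugation of $(T^*,s)$, and it vanishes unless $s$ lies in one
$G^*$-class determined by $\rho$.
Fix $s$ in this class, and let $C^0$ be the group of rational points of its
connected centralizer.
The Lusztig correspondence gives a unipotent character $\rho_{\rm u}$ of
$C_{G^*}(s)$ such that
\begin{equation}\label{e:jordan}
\langle\rho|_{G^0},R_{T^*,s}\rangle
=\pm\langle\rho_{\rm u}|_{C^0},R^{C^0}_{T^*,1}\rangle
\qquad\text{for all }T^*\ni s,
\end{equation}
with a sign independent of $T^*$
(\cite[13.23, 13.24]{dm}; for $\rmO^\pm_{2r}$, \cite[Proposition 1.7]{amr}).
We use no other property of the correspondence, so its choice does not matter.

We have $C^0=C_\xi\times C'$, where $C_\xi$ is the unitary, symplectic or special
orthogonal group of the $\xi$-eigenspace $V^*_\xi$ of $s$.
Accordingly
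\begin{equation}\label{e:factor}
\rho_{\rm u}|_{C^0}=\rho_\Lambda\otimes\rho',
\end{equation}
where $\rho'$ is a nonzero sum of unipotent characters of $C'$,
and $\rho_\Lambda$ is the unipotent character with symbol $\Lambda$.
When $C_\xi=\SO^\pm_{2r}$, we mean by $\rho_\Lambda$ the restriction of the
character of $\rmO^\pm_{2r}$ with that symbol.
This $\Lambda$ is the symbol of Subsection~\ref{s:delta}.
(In \cite{pan22} a factor $\SO_{2r+1}$ is replaced by $\Sp_{2r}$,
which has the same symbols.
For a unitary group, the bi-partition of $\Lambda$ is the $2$-quotient of the
partition labelling the character.)

The bi-partition $(\mu,\nu)$ of $\Lambda$ has the following meaning
(\cite{lus}, \cite[\S\S4.3, 4.4]{gm}; for unitary groups, \cite{fs}).
Let $K$ be a unitary, symplectic or special orthogonal group,
and let $l=|\mu|+|\nu|$.
Then $\rho_\Lambda$ belongs to the Harish-Chandra series of a cuspidal unipotent
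character of a Levi subgroup $\GL_1(E)^l\times K_0$.
The relative Weyl group is the group $W_l$ of type $B_l$,
and $\rho_\Lambda$ corresponds to the character $\varphi_{\mu,\nu}$ of $W_l$,
up to the order of $\mu,\nu$.
For the principal series of $\SO^+_{2l}$ one replaces $W_l$ by its subgroup of type
$D_l$, and $\varphi_{\mu,\nu}$ by its restriction.
By the Howlett--Lehrer comparison theorem \cite[Theorem 3.2.7]{gm},
Harish-Chandra restriction to $\GL_k(E)\times K'$, for $k\leq l$, corresponds to
restriction to $S_k\times W_{l-k}$ (intersected with the relative Weyl group).
The trivial characters of $\GL_k(E)$ and $S_k$ correspond to each other.

\section{Preservation Principle in Terms of $c(\rho)$}

\subsection{Harmonic functions on Lagrangian subspaces}
Give $V\oplus V$ the form
$\langle(u,v),(u',v')\rangle=\langle u,u'\rangle-\langle v,v'\rangle$.
Let $\call$ be the set of its isotropic subspaces of dimension $n$,
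and put $e(L,M)=\dim(L\cap M)$.
The group $G$ acts on $\call$ through the first summand.
For an isotropic subspace $X\subset V$, the subspace
\[
L_X=\{\,(u+x,u)\mid u\in X^\perp,\ x\in X\,\}
\]
belongs to $\call$ and is fixed by $H_X$.
In particular $gL_0$ is the graph of $g$, and
\[
e(gL_0,hL_0)=d(gh^{-1}),\qquad e(gL_0,L_X)=d_X(g).
\]

\begin{lem}\label{l:orbit}
The orbit $GL_X$ consists of all $L\in\call$ with $L\cap(0\oplus V)=0\oplus X$.
\end{lem}
\begin{proof}
The members of $GL_X$ have this property.
Conversely, let $L$ have it, and write $L\cap(V\oplus0)=X_1\oplus0$.
The two projections of $L$ lie in $X_1^\perp$ and $X^\perp$,
and have dimensions $n-\dim(X)$ and $n-\dim(X_1)$ respectively.
So $\dim(X_1)=\dim(X)$, and the projections are $X_1^\perp$ and $X^\perp$.
Thus $L$ defines an isometry $X^\perp/X\to X_1^\perp/X_1$.
Lift it to an isometry $X^\perp\to X_1^\perp$, and extend this to $g\in G$ by
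Witt's theorem.
Then $L=gL_X$.
\end{proof}

If $Z\subset V\oplus V$ is isotropic of dimension $n-1$, then $Z^\perp/Z$ is a
hyperbolic plane, so $Z$ lies in exactly $\kappa+1$ members of $\call$.
We call a function $F$ on $\call$ \emph{harmonic} if $\sum_{L\supset Z}F(L)=0$ for
every such $Z$.

\begin{lem}\label{l:harm}
\leavevmode
\begin{enumerate}
\item[(i)] For $M\in\call$, the function $L\mapsto(-\kappa)^{e(L,M)}$ is harmonic.

\item[(ii)] If $F$ is harmonic, then $\sum_{L\supset Z}F(L)=0$ for every subspace
$Z\subset V\oplus V$ of dimension less than $n$.

\item[(iii)] If $F$ is harmonic and $X\subset V$ is isotropic of dimension $k$, then
\[
F(gL_X)=\frac{(-\kappa)^k}{|N_X|}\sum_{t\in N_X}F(gtL_0)\qquad(g\in G).
\]
\end{enumerate}
\end{lem}
\begin{proof}
(i) Let $Z$ be isotropic of dimension $n-1$, and put $j=\dim(M\cap Z)$.
As $M=M^\perp$, the space $M\cap Z^\perp=(M+Z)^\perp$ has dimension $j+1$.
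For $L\supset Z$ we have $M\cap Z\subset M\cap L\subset M\cap Z^\perp$.
So $e(L,M)=j+1$ for the one Lagrangian $L=Z+(M\cap Z^\perp)$,
and $e(L,M)=j$ for the other $\kappa$.
The sum is $(-\kappa)^{j+1}+\kappa(-\kappa)^j=0$.

(ii) Add up the defining relations for all isotropic subspaces of dimension $n-1$
that contain $Z$.
Each $L\supset Z$ appears the same positive number of times.

(iii) We use induction on $k$, the case $k=0$ being trivial.
Write $X=X'\oplus Ew$, and let
\[
Z=\{\,(u+x,u)\mid u\in X^\perp,\ x\in X'\,\}.
\]
This space has dimension $n-1$ and lies in $L_X$ and in $L_{X'}$.
It is fixed by $N_{Ew}$, which acts trivially on $X^\perp$.
The $\kappa$ subspaces $tL_{X'}$, $t\in N_{Ew}$, are distinct,
because for $u\in X'^\perp\smallsetminus w^\perp$ the vectors $tu$ are distinct
modulo $X'$.
They also differ from $L_X$, by Lemma~\ref{l:orbit}.
So we have found all $\kappa+1$ Lagrangians containing $Z$, and
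\[
F(gL_X)=-\sum_{t\in N_{Ew}}F(gtL_{X'})
=\frac{(-\kappa)^k}{|N_{Ew}|\,|N_{X'}|}
\sum_{t\in N_{Ew}}\sum_{t'\in N_{X'}}F(gtt'L_0).
\]
Now average over $g$ in a coset $gN_X$.
The left side does not change, and $tt'\in N_X$, so (iii) follows.
\end{proof}

\begin{cor}\label{c:ratio}
If $X$ is isotropic of dimension $k$, then
\[
\beta_X(g)=(-1)^n(-\kappa/q_0)^{d_X(g)-k}\,\alpha_X(g).
\]
\end{cor}
\begin{proof}
Apply Lemma~\ref{l:harm}(iii) to $F(L)=(-\kappa)^{e(L,gL_0)}$ at $L_X$.
By (\ref{e:char}) and Lemma~\ref{l:weil}(ii), we get
\[
(-\kappa)^{d_X(g)-k}=\frac1{|N_X|}\sum_{t\in N_X}(-\kappa)^{d(gt^{-1})}
=(-1)^n\,\overline{\alpha_X(g)}\,\beta_X(g).
\]
Multiply by $\alpha_X(g)$ and use Lemma~\ref{l:weil}(iii).
\end{proof}

\subsection{The upper bound}

\begin{prop}\label{p:upper}
For every irreducible character $\rho$ of $G$, the numbers $m^\pm(\rho)$ are finite
and $m^+(\rho)+m^-(\rho)+c(\rho)\leq n$.
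\end{prop}
\begin{proof}
Choose $X$ of dimension $k=c(\rho)$ such that $\chi_X$ occurs in $\rho|_{H_X}$,
and consider the polynomial
\[
R(z)=\sum_{g\in G}\overline{\rho(g)}\,\alpha_X(g)\,z^{d_X(g)}.
\]
Its degree is at most $n-k$.
By Lemma~\ref{l:weil}(i) and (iii), the coefficient of $z^{n-k}$ is
\[
\alpha_X(1)\sum_{h\in H_X}\overline{\rho(h)}\,\chi_X(h)\neq0.
\]

The number $Q^{d_X(g)}$ counts the pairs $(u,x)\in X^\perp\times X$ with $gu=u+x$,
so $Q^{d_X}$ is a coefficient of the permutation representation $\tau$.
Hence $\alpha_XQ^{md_X}$ is a coefficient of $\omega^+_m$,
and $\beta_XQ^{md_X}$ is a coefficient of $\omega^-_m$.
The first statement gives $R(Q^m)=0$ for $0\leq m<m^+(\rho)$.
The second, with Corollary~\ref{c:ratio}, gives $R(-\kappa Q^m/q_0)=0$ for
$0\leq m<m^-(\rho)$.
These roots are distinct, so there are at most $n-k$ of them.
\end{proof}

\subsection{The lower bound}

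\begin{prop}\label{p:lower}
If an irreducible character $\rho$ of $G$ occurs in both $\omega^+_a$ and
$\omega^-_b$, then $a+b+c(\rho)\geq n$.
\end{prop}
\begin{proof}
Fix $g\in G$.
The function $h\mapsto\alpha(gh^{-1})\beta(h)=\overline{\alpha(g^{-1}h)}\,\beta(h)$
is a coefficient of $\overline{\alpha}\otimes\beta$.
By (\ref{e:char}) it is a linear combination of the functions
$h\mapsto(-\kappa)^{e(hL_0,yL_0)}$, $y\in G$.
So by Lemma~\ref{l:harm}(i) there is a harmonic function $F_g$ with
\[
F_g(hL_0)=\alpha(gh^{-1})\beta(h)\qquad(h\in G).
\]
By Lemma~\ref{l:harm}(iii) and Lemma~\ref{l:weil}(ii), its other values are
\begin{equation}\label{e:F}
F_g(yL_X)=(-\kappa)^{\dim(X)}\,\alpha_X(y^{-1}g)\,\beta_X(y)\qquad(y\in G).
\end{equation}
For $L\in\call$ and an isotropic subspace $X\subset V$, put
\[
\Phi(L)=\sum_{g\in G}\overline{\rho(g)}\,F_g(L)\,Q^{a\,e(gL_0,L)+b\,e(L,L_0)},
\qquad
S(X)=\sum_{L\in GL_X}\Phi(L).
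\]
We make three observations.

\begin{enumerate}
\item \emph{We have $S(0)\neq0$.}
Indeed, the orthogonality relations give
\[
S(0)=\sum_{g,h\in G}\overline{\rho(g)}\,\omega^+_a(gh^{-1})\,\omega^-_b(h)
=\frac{|G|^2}{\rho(1)}\langle\omega^+_a,\rho\rangle\langle\omega^-_b,\rho\rangle.
\]

\item \emph{If $\dim(X)>c(\rho)$, then $S(X)=0$.}
By (\ref{e:F}) and the substitution $g\mapsto yg$, the number $\Phi(yL_X)$ is a
multiple of $\sum_g\overline{\rho(yg)}f(g)$, where $f=\alpha_XQ^{ad_X}$.
By Lemma~\ref{l:weil}(i), and since $H_X$ fixes $L_X$, we have
$f(hg)=\chi_X(h)f(g)$ for $h\in H_X$.
But $\sum_{h\in H_X}\chi_X(h)h$ acts as zero on $\rho$,
so the sum over each coset $H_Xg$ vanishes.

\item \emph{If $\dim(X)+a+b<n$, then $\sum_{X'\supset X}S(X')=0$,}
where $X'$ runs over isotropic subspaces.
By Lemma~\ref{l:orbit} this is the sum of $\Phi(L)$ over all $L\supset0\oplus X$.
The power of $Q$ in $\Phi(L)$ counts the tuples
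$\mathbf v\in(gL_0)^a\times(L_0)^b$ whose entries all lie in $L$.
Let $Z_{\mathbf v}$ be the span of $0\oplus X$ and the entries of $\mathbf v$.
Then $\dim(Z_{\mathbf v})<n$, and Lemma~\ref{l:harm}(ii) gives
\[
\sum_{L\supset0\oplus X}\Phi(L)
=\sum_{g\in G}\overline{\rho(g)}\sum_{\mathbf v}\,
\sum_{L\supset Z_{\mathbf v}}F_g(L)=0.
\]
\end{enumerate}

By (1) we can choose $X$ maximal with $S(X)\neq0$.
Then $\dim(X)\leq c(\rho)$ by (2).
By maximality $\sum_{X'\supset X}S(X')=S(X)\neq0$,
so $\dim(X)+a+b\geq n$ by (3).
\end{proof}

Propositions~\ref{p:upper} and \ref{p:lower} together prove (\ref{e:main}).

\section{Generalized Preservation Principle}

\subsection{For unipotent characters}
In this subsection $K$ is a unitary, symplectic or special orthogonal group,
and $X$ is an isotropic subspace of dimension $k$ in its natural module.
The group $H_X$ is contained in $K$, and the stabilizer of $X$ in $K$ has a Levi
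subgroup $\GL_k(E)\times K'$.

\begin{lem}\label{l:unip}
The character $\rho_\Lambda$ of $K$ has a nonzero $H_X$-fixed vector if and only if
$k\leq\delta(\Lambda)$.
Moreover, $\delta(\Lambda)$ does not exceed the Witt index of the natural module.
\end{lem}
\begin{proof}
Keep the notation $\mu,\nu,l$ of Subsection~\ref{s:lusztig}.
We have $\delta(\Lambda)\leq l$, and $l$ is at most the Witt index.
The $H_X$-fixed vectors are the $\GL_k(E)$-fixed vectors in the Harish-Chandra
restriction of $\rho_\Lambda$ to $\GL_k(E)\times K'$.
If there is a nonzero one, the cuspidal support of $\rho_\Lambda$ has at least $k$
factors $\GL_1(E)$, and so $k\leq l$.

For $k\leq l$, the comparison theorem says that such a vector exists exactly when
$\varphi_{\mu,\nu}$ has a nonzero $S_k$-fixed vector.
The restriction of $\varphi_{\mu,\nu}$ to $S_l$ is induced from the character
$\varphi_\mu\otimes\varphi_\nu$ of $S_{|\mu|}\times S_{|\nu|}$.
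By Mackey's formula, the condition is that $k=i+j$, where $\varphi_\mu$ has a
nonzero $S_i$-fixed vector and $\varphi_\nu$ has a nonzero $S_j$-fixed vector.
By Pieri's rule this means $i\leq\mu_1$ and $j\leq\nu_1$.
\end{proof}

The next lemma shows that $c(\rho)$ depends only on inner products with
Deligne--Lusztig characters, so that (\ref{e:jordan}) is enough to compute it.

\begin{lem}\label{l:tori}
Let $\pi$ be a character of $K$, and let $\theta$ be either the trivial character
of $\GL_k(E)$ or $\chi\circ\det$, viewed also as a character of $H_X$.
Then $\theta$ occurs in $\pi|_{H_X}$ if and only if
\[
\sum_{w\in S_k}\langle\pi,R^K_{T_w\times T',\,\theta\otimes\theta'}\rangle\neq0
\]
for some torus $T'$ of $K'$ and some character $\theta'$ of $T'$.
\end{lem}
\begin{proof}
The $\theta$-eigenspace of $H_X$ in $\pi$ is a representation of $K'$.
It is nonzero exactly when its inner product with some $R^{K'}_{T',\theta'}$ is
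nonzero.
By Frobenius reciprocity and (\ref{e:gl}), this inner product is $1/k!$ times the
displayed sum.
\end{proof}

\subsection{For general characters}

\begin{prop}\label{p:delta}
Every irreducible character $\rho$ of $G$ satisfies $c(\rho)=\delta(\rho)$.
\end{prop}
\begin{proof}
We use the notation of Subsection~\ref{s:lusztig}.
Fix $k\geq0$.
By Lemma~\ref{l:unip} it suffices to show that the following are equivalent:
\begin{enumerate}
\item[(a)] $\chi_X$ occurs in $\rho|_{H_X}$ for some isotropic $X\subset V$ of
dimension $k$;

\item[(b)] $\rho_\Lambda$ has a nonzero $H_{X^*}$-fixed vector for some isotropic
$X^*\subset V^*_\xi$ of dimension $k$.
\end{enumerate}

Apply Lemma~\ref{l:tori} to $\rho|_{G^0}$ with $\theta=\chi\circ\det$.
The Levi subgroups $\GL_k(E)\times K'$ of $G^0$ are dual to the Levi subgroups
defined by pairs $X^*,Y^*\subset V^*$ of $k$-dimensional isotropic subspaces in
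duality.
Such pairs form a single $G^*$-orbit, when they exist.
The pair $(T_w\times T',\theta\otimes\theta')$ corresponds to a pair
$(T_w^*\times T'^*,s')$ in which $s'$ does not depend on $w$ and acts on
$X^*\oplus Y^*$ as the scalar $\xi$.
The sum in Lemma~\ref{l:tori} vanishes unless $s'$ is $G^*$-conjugate to $s$,
and in that case we may conjugate so that $s'=s$.
Thus (a) holds if and only if
\begin{equation}\label{e:sum}
\sum_{w\in S_k}\langle\rho|_{G^0},R_{T_w^*\times T'^*,\,s}\rangle\neq0
\end{equation}
for some pair $X^*,Y^*\subset V^*_\xi$ and some $T'^*$ with
$s\in T_w^*\times T'^*$.

Let $\GL_k(E)\times K_\xi$ be the Levi subgroup of $C_\xi$ defined by $X^*,Y^*$.
The tori $T'^*$ in question are exactly the products $T_1\times T_2$,
where $T_1$ is a torus of $K_\xi$ and $T_2$ is a torus of $C'$.
By (\ref{e:jordan}) and (\ref{e:factor}), the sum in (\ref{e:sum}) equals
\[
\pm\langle\rho',R^{C'}_{T_2,1}\rangle
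\sum_{w\in S_k}\langle\rho_\Lambda,R^{C_\xi}_{T_w^*\times T_1,1}\rangle.
\]
The first factor is nonzero for some $T_2$.
Apply Lemma~\ref{l:tori} to $\rho_\Lambda$ with $\theta=1$;
only $\theta'=1$ can contribute, since $\rho_\Lambda$ is unipotent.
It shows that the second factor is nonzero for some $T_1$ exactly when
$\rho_\Lambda$ has a nonzero $H_{X^*}$-fixed vector.
Hence (a) and (b) are equivalent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By (\ref{e:main}) and Proposition~\ref{p:delta}, we have
\[
m^+(\rho)+m^-(\rho)=\dim(V)-\delta(\rho).
\]
By the table in Subsection~\ref{s:weil}, the left sides of (i), (ii), (iii), (iv)
are $2m^+(\rho)+2m^-(\rho)$ plus $1$, $0$, $2$, $2$ respectively.
\end{proof}

\end{document}
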